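\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Non-algebraic critical surfaces for planar inhomogeneous bond percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical polynomials of Scullard and Ziff reproduce the exactly known bond percolation thresholds and approximate many others very closely. We prove that for a wide class of planar lattices no non-zero polynomial, of any degree and with any real coefficients, vanishes on the critical surface. The class contains the $(3^3,4^2)$, $(3^2,4,3,4)$, $(3,4,6,4)$, $(3^4,6)$ and $(4,6,12)$ lattices with their smallest cells. It also contains every periodic planar lattice, the kagome included, once the cell is suitably doubled. The proof expresses the first-order correction to the Scullard--Ziff surface of the striped square lattice through one function of an angle $\theta$. This function is a quadratic polynomial in $\theta$ with periodic coefficients, and we find its leading coefficient exactly.
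\end{abstract}

\maketitle

\section{Introduction}

Bond percolation, which goes back to Broadbent and Hammersley \cite{BH}, is one of the simplest models with a phase transition. Each bond of a lattice is open independently with a given probability, and one asks whether the open bonds form an infinite cluster. We consider connected periodic planar lattices in which every bond of a chosen \emph{base}, a cell whose translates cover the lattice, has its own probability. The \emph{critical surface} is the boundary, inside the open unit cube, of the set of probabilities for which an infinite cluster exists.

The surfaces that are known exactly are zero sets of polynomials. Examples are the square, triangular and honeycomb lattices \cite{SE}, self-dual arrays of three-terminal cells \cite{Ziff,BR}, and the checkerboard \cite{ZSWS,GM}. Scullard and Ziff \cite{SZ} extended these polynomials to unsolved lattices by requiring them to be of first order in each probability. Comparison with simulations showed that the result is usually very accurate but not exact, and that a larger base can give a better polynomial of higher degree. Later work gave these polynomials a probabilistic definition \cite{SJ12} and an eigenvalue formulation \cite{J15}, and extrapolation in the size of the base now yields thresholds to as many as seventeen digits \cite{SJ20}. Scullard \cite{S11} asked whether unsolved lattices have algebraic critical points. To our knowledge it has remained possible, for every planar lattice, that some polynomial of high degree gives the whole critical surface. Here we rule this out for a wide class of lattices.

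The basic example is the striped square lattice of \cite{SZ}. Its rows of horizontal bonds have probabilities $s_1$ and $s_2$ alternately, and its layers of vertical bonds have probabilities $p_1$ and $p_2$ alternately. The first-order polynomial predicts $p_1p_2=p$, where $p=(1-s_1)(1-s_2)$. We prove two results.

(i) For $s_1,s_2\in(0,1)$ and $p_1=1-\epsilon$, the critical value of $p_2$ is
\begin{equation}
p+\sigma\epsilon+o(\epsilon),\qquad \sigma=p+(s_1s_2)^2H, \label{slope}
\end{equation}
where $H$ is a real-analytic function of $p$ alone. If we put $p=\sin\frac{\pi-\theta}{3}\big/\sin\frac{\pi+\theta}{3}$ with $0<\theta<\pi$, then $H$ continues meromorphically to all real $\theta$, and
\begin{equation}
H=\frac{3(1+p^2)(1-p+p^2)}{(1-p)^4}\left(\frac{\theta\cot\theta}{\pi}\right)^2+\theta H_1(\theta)+H_0(\theta) \label{H}
\end{equation}
with $H_0$ and $H_1$ of period $6\pi$. In particular, $H$ is not an algebraic function of $p$.

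(ii) Suppose the base of a lattice, wrapped on a torus, contains two vertex-disjoint non-contractible cycles. Then no non-zero real polynomial vanishes on its critical surface.

The proof combines several existing ideas. We use $Z$-invariance \cite{Baxter} and the box-crossing theorem of Grimmett and Manolescu \cite{GM}. Ratios of pivotal probabilities are controlled by adapting the separation and coupling arguments of \cite{Kesten87,GPS,DGLZ}. They are converted into a slope by a differential inequality in the manner of Aizenman and Grimmett \cite{AG}. The ratios turn out to obey a form of the reduced quantum Knizhnik--Zamolodchikov equation, known from the XXZ chain \cite{JM,BJMST}, which we derive directly for percolation. Its solution has infinite monodromy, and this is the source of (\ref{H}).

\section{Method}

\subsection{Lines and tiles}

Throughout, $g=\sqrt3/2$ and
\begin{equation}
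a(\theta)=\sin\frac{\pi-\theta}{3},\quad b(\theta)=\sin\frac{\theta}{3},\quad c(\theta)=\sin\frac{\pi+\theta}{3},\quad r=\frac ac,\quad t=\frac bc ,
\end{equation}
so that $r+t=1$ and $\sin\theta=4abc$.

A \emph{grid} consists of columns, directed upward, and rows, directed to the right. Each line carries a real number, its \emph{rapidity}. Only finitely many values occur, and $0<w-u<\pi$ whenever a row $w$ meets a column $u$. The regions between the lines are coloured primal and dual like a chessboard. Every crossing is replaced independently by a tile with two disjoint arcs. They join left to top and bottom to right with probability $r(w-u)$, and are paired the other way otherwise. The resulting curves are the cluster boundaries of bond percolation on an isoradial square lattice whose sites are the primal regions.

By Theorem 3.1 of \cite{GM}, rectangles of a fixed shape are crossed by primal paths, and by dual paths, with probability bounded below. The bound depends only on the shape and on the distance of the angles $w-u$ from $0$ and $\pi$. We also use the standard consequences of this property \cite{Kesten87,Nolin,GM}. Let $\Lambda_n$ be a box of $2n\times2n$ tiles, and let $\pi_4(k,n)$ be the probability that at least four curves run from $\Lambda_k$ to $\partial\Lambda_n$. Then
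\begin{equation}
\pi_4(k,l)\pi_4(l,n)\le C\pi_4(k,n),\qquad \pi_4(k,n)\ge C^{-1}(k/n)^{\kappa}, \label{qm}
\end{equation}
and a path of a given colour crosses this annulus with probability at most $C(k/n)^\gamma$. The positive constants $C,\kappa,\gamma$ depend only on the bounds on the angles. We increase $C$ and $\kappa$ when necessary.

The ends of lines on the boundary of a region are its \emph{legs}. Linear combinations of planar pairings of $N$ lower and $N$ upper legs form the Temperley--Lieb algebra $\mathrm{TL}_N$. In a product the left factor is placed on top, and closed loops are erased. The sum $\|W\|$ of the absolute values of the coefficients is a submultiplicative norm. Let $e_i$ be the generator that caps positions $i$ and $i+1$. When two upward lines cross, with rapidity $u$ entering on the left and $v$ on the right, the crossing is $R_i(u-v)$, where
\begin{equation}
R_i(\theta)=r(\theta)+t(\theta)e_i .
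\end{equation}
These operators satisfy $R_i(\theta)R_i(-\theta)=1$ and the Yang--Baxter equation, which for positive weights is the star-triangle transformation. We will also need
\begin{equation}
R_i(\theta-\pi)=\bigl(1-r(\theta)e_i\bigr)/t(\theta). \label{Rminus}
\end{equation}

\subsection{Amplitudes}

An \emph{exterior} of $\Lambda_n$ is a planar pairing, drawn outside the box, of all but four of its legs. The other four run to infinity and bound two primal and two dual sectors. An \emph{insertion} $W$ is a linear combination of planar pairings. It either replaces a rectangular patch of tiles or is placed across adjacent columns between two rows. Let $D_\xi(W)$ be the change it causes in the probability that the two primal sectors of the exterior $\xi$ are joined, extended linearly from single pairings. Let $E$ be the insertion of $e_1$ across two central columns.

We show that, for $W$ inside $\Lambda_k$, the limit
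\begin{equation}
\lim_{n\to\infty}D_\xi(W)/D_\xi(E) \label{limit}
\end{equation}
exists uniformly in the exterior $\xi$ of $\Lambda_n$, does not depend on $\xi$, and has modulus at most $Ck^\kappa\|W\|$. We call it the \emph{amplitude} of $W$ relative to $E$.

Follow the four unpaired legs inward, and let $\mathcal A_k$ be the event that all four curves reach $\Lambda_k$. The inside of $\Lambda_k$ matters only on this event, and the outside then induces an exterior of $\Lambda_k$. For $k$ at least some fixed $k_0$, the quantity $D(E)$ is non-zero and has the same sign for all exteriors of $\Lambda_k$. Indeed, the two sectors can be brought to the insertion by disjoint paths, with all other bonds closed. It is therefore enough to prove that the law of the induced exterior, given $\mathcal A_k$, converges uniformly. This takes three steps, with a small parameter $\delta>0$.

\emph{Tips.} Let $\xi$ be an exterior of $\Lambda_{8n}$, with $n$ large. Reveal only the tiles met by the four curves, and stop each curve at depth $d$, that is, on reaching $\Lambda_{8n-d}$. Call the outcome good if all four arrive and their tips are at least $\delta d$ apart. Given the outcome at depth $d/2$, the probability that all four reach depth $d$ but the outcome is not good is at most $C\delta^\gamma$.

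To see this, fix two of the curves and run the first to its tip. On one side of the second lies a sector that is not adjacent to the first. The path along that side uses no tile revealed by the first curve. If the tips are close, this path crosses the annulus of radii $\delta d$ and $d/2$ about the first tip, which gives the bound.

We also explore outward, following every curve from the legs of $\Lambda_{\delta n}$ until it returns or reaches $\partial\Lambda_n$. Call the outcome $\eta$ good if exactly four curves reach $\partial\Lambda_{n/2}$, and these reach $\partial\Lambda_n$ with tips at least $\delta n$ apart. A good $\eta$ defines an exterior $\xi_\eta$ of $\Lambda_{\delta n}$. By Reimer's inequality \cite{Reimer}, six curves reach $\partial\Lambda_{n/2}$ with probability at most $C\delta^\gamma\pi_4(\delta n,n/2)$. The tip estimate holds outward by the same proof. Together with (\ref{qm}), this gives, for small $\delta$ and $2k\le\delta n$,
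\begin{equation}
P(\eta\text{ is good and }\mathcal A_k\text{ occurs for }\xi_\eta)\ge\tfrac12\pi_4(k,n). \label{out}
\end{equation}

\emph{Gluing.} Given a good $\eta$, let $\Gamma$ be the probability that the four sectors of $\xi$ are joined in order to the four sectors of $\eta$, each by a path of its own colour. When this happens, the exterior induced on $\Lambda_{\delta n}$ is $\xi_\eta$.

From a good outcome at depth $d\le4n$, the joining has probability at least $C_\delta^{-1}(d/n)^\kappa$, with $\kappa$ independent of $\delta$. For this, give each path its own corridor, widening linearly with the distance from $\partial\Lambda_{8n-d}$. At each end, let the path turn around one tip, within its sector, until it meets a revealed tile. There it joins the sector. The four constructions use disjoint sets of unrevealed tiles, and the box-crossing property bounds each of them. Starting from $\xi$ itself, with a bounded number of forced bonds, the same construction gives $\Gamma\ge C_\delta^{-1}n^{-\kappa}$.

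Let $f(d)$ be the probability that the four curves reach depth $d$. For $d$ above a constant depending on $\delta$ we have obtained
\[
f(d)\le C_\delta(n/d)^\kappa\,\Gamma+C\delta^\gamma f(d/2).
\]
Fix $\delta$ so small that $C\delta^\gamma<2^{-\kappa-1}$. Iteration gives $f(4n)\le C\Gamma$ for every good $\eta$.

\emph{Coupling.} Independence gives $P_\xi(\mathcal A_k)\le f(4n)\pi_4(k,n)$. By (\ref{out}) and the gluing estimate, the law of the exterior of $\Lambda_{\delta n}$, conditioned on $\mathcal A_k$, therefore dominates a measure of mass at least $1/C$ that does not depend on $\xi$. The conditioned exteriors form a Markov chain as the scale decreases. Repeating the step over successive scales proves the uniform convergence. The same estimates show that $P_\xi(\mathcal A_k)$ is comparable with $f(4n)\pi_4(k,n)$. By (\ref{qm}) it is at most $Ck^\kappa P_\xi(\mathcal A_{k_0})$, which proves the bound on (\ref{limit}).

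\subsection{Invariance}

Amplitudes do not depend on the lines that miss the insertions. Take two adjacent parallel lines with no insertion on or between them. Let them cross once just outside $\Lambda_n$, on the side where the crossing has positive weights. This only makes the exterior random. The Yang--Baxter equation carries the crossing to the opposite side and interchanges the lines, with no change in connection probabilities. Hence the interchange preserves (\ref{limit}).

By uniformity, we can also replace the lines outside a large box, at a cost that tends to zero, and then bring the new lines in by interchanges. To pass between two grids, first give all the other columns a rapidity that occurs under the insertion, and then change the rows.

Let $\mathcal D$ be the set of $u=(u_1,\dots,u_N)$ with $\max u_j-\min u_j<\pi$. For $u\in\mathcal D$ and $W\in\mathrm{TL}_N$, let $\Phi_u(W)$ be the amplitude of $W$ placed across columns $u_1,\dots,u_N$, with a dual region to their left. For the moment, normalize it by an insertion $E$ on two fixed columns further left. Then $\Phi_u(1)=0$, and
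\begin{gather}
\Phi_{\dots v,v'\dots}(W)=\Phi_{\dots v',v\dots}\bigl(R_i(v-v')\,W\,R_i(v-v')^{-1}\bigr), \label{exch}\\
\Phi_{u,v}(W\otimes1)=\Phi_u(W), \label{right}\\
\Phi_{v,u}(1\otimes W)=-\Phi_u(W). \label{left}
\end{gather}
For (\ref{exch}), let $R$ be the crossing of the two columns that has positive weights. Insert $RW'$, and put another copy of $R$ below the box. Sliding the lower copy up to $W'$, and the upper copy out through the top, leaves the insertion $W'R$ with the columns interchanged. Equation (\ref{right}) is the independence just proved.

That independence and duality give (\ref{left}) up to a constant factor. To find the factor, append two columns $v$ to the right of $u$, which does not change it. Let $W$ be $e$ on these two columns, and move the first column $v$ through $u$ by (\ref{exch}). The factor is then the ratio of the amplitudes of $e_2$ and $e_1$ on three equal columns. It is negative, since one insertion joins primal regions and the other dual ones. It equals its own inverse, by reflection of the homogeneous grid with angle $\pi/2$. Hence it is $-1$.

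Next let $B$ be either side of the Yang--Baxter equation for three lines $u_1,u_2,u_3$, and apply $\Phi$ to $B^{-1}\partial B/\partial u_2$. Put $\chi_{ij}=\Phi_{u_i,u_j}(R^{-1}R')$, with $R=R_1(u_i-u_j)$. By (\ref{exch})--(\ref{left}), one side gives $\chi_{23}-\chi_{12}$ and the other its negative. Thus $\chi$ is constant. Since $R^{-1}R'=(r'/r)(1-e_1)$ and $r'/r=-g/(3ac)$, we may fix the normalization once and for all by
\begin{equation}
\Phi_{u_1,u_2}(e_1)=-a(u_2-u_1)\,c(u_2-u_1). \label{norm}
\end{equation}
The functional $\Phi_u$ now depends only on the differences of the $u_j$.

\subsection{Continuation in the rapidities}

Let $W$ act on lines $u'$ followed by $l$ lines of rapidity $w$, where $l=1$ or $2$. Give the columns to their right the rapidity $v$. Let $\mathcal R_k$ be the product of $l$ crossings $R(w-v)$ that carries the $l$ lines past the $k$th of these columns. Put $W_0=W$ and $W_k=\mathcal R_kW_{k-1}\mathcal R_k^{-1}$, with $W_k=0$ for $k<0$, and let $G_k=W_k-W_{k-1}$. A similar conjugation underlies the operator $\mathbf t^*$ of \cite{BJMST2}.

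The operator $\mathcal R_k$ commutes with $W_{k-l-1}$, which acts on other lines. Therefore, for $k\ge1$,
\[
\|G_k\|\le C|w-v|\bigl(\|G_{k-1}\|+\dots+\|G_{k-l}\|\bigr),
\]
and $\|G_k\|$ decays geometrically for complex $w$ near $v$. After $k$ steps, $W_{k-l}$ does not involve the $l$ lines. The remainder $W_k-W_{k-l}$ has amplitude tending to zero, by the polynomial bound on (\ref{limit}). So for real $w$ near $v$, (\ref{exch}) and (\ref{right}) give
\begin{equation}
\Phi_{u',w,\dots,w}(W)=\sum_{k\ge0}\Phi_{u',v,\dots,v}(G_k). \label{series}
\end{equation}
Taking $l=1$ and using (\ref{exch}), we see that $\Phi_u$ is analytic in each $u_j$ separately, with locally uniform radius and bound. A function with this property is jointly analytic \cite{Browder}, so $\Phi_u$ is analytic on $\mathcal D$.

The same series applies when the $l$ lines are rows. Let $B$ be the product of the tiles where they cross the columns $u'$, and replace this patch by $WB$. We may take $v$ slightly below $w$. Carrying $W$ along the rows produces the same $W_k$, so the amplitude of the patch is again (\ref{series}).

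To record this, label the legs clockwise, giving a line $u_j$ the label $u_j$ where it leaves and $u_j+\pi$ where it enters. Write $\psi_x=\Phi_u$ for $x=(u_1,\dots,u_N,u_N+\pi,\dots,u_1+\pi)$. Define $\psi_x$ for every order in which each $u_j$ precedes $u_j+\pi$ by
\begin{equation}
\psi_{\dots x_{i+1},x_i\dots}(P)=\psi_{\dots x_i,x_{i+1}\dots}\bigl(R_i(x_{i+1}-x_i)P\bigr). \label{ex}
\end{equation}
This is consistent by the Yang--Baxter equation and (\ref{exch}). We have shown that a patch with one row, or two equal rows, has amplitude $\psi_x$. Here $x$ lists its legs from the top left corner, which is taken to be dual. In particular, changing a single tile of angle $\theta$ from one state to the other has amplitude $\pm c(\theta)^2$.

Since $r(\pi-\theta)=t(\theta)$, a row $w$ can also be read as a line $w-\pi$ directed to the left. The mirror image of the argument, with columns slightly above $w-\pi$ on the left, gives a second expression for the amplitude of a one-row patch. Its legs are listed from the bottom left corner, which has the opposite colour. Comparing the two expressions, and using (\ref{ex}), we obtain
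\begin{equation}
\psi_{x_1,\dots,x_{2N}}(P)=-\psi_{x_2,\dots,x_{2N},x_1+2\pi}(P), \label{cyc}
\end{equation}
where $P$ is the same picture on both sides. This holds whenever both sets of rapidities lie in $\mathcal D$.

From now on, \emph{rational} means rational in the variables $e^{iu_j/3}$. Equations (\ref{ex}) and (\ref{cyc}) express the shift $u_j\to u_j+\pi$ as an invertible rational matrix acting on $\Phi_u$. These shifts commute, by the Yang--Baxter equation. The translates of $\mathcal D$ by $\pi\mathbb Z^N$ cover $\mathbb R^N$. Two generic points of $\mathcal D$ that differ by such a translation are linked, inside $\mathcal D$, by repeatedly shifting the smallest rapidity. Hence $\Phi_u$ continues to a meromorphic function on $\mathbb R^N$, with poles only where some $u_j-u_i\in\pi\mathbb Z$. All the relations above persist.

\section{Exact solutions}

We now use the order $(u_1,u_1+\pi,\dots,u_N,u_N+\pi)$, and write $\Psi_u$ for $\psi$ in this order. The primal region between the legs $u_j$ and $u_j+\pi$ is \emph{terminal} $j$. Pairings are non-crossing partitions of the terminals, and we list only the blocks that are not singletons. The operator $I_j=e_{2j-1}$ detaches terminal $j$, and $J_j=e_{2j}$ joins terminals $j$ and $j+1$. We put $\theta_{ij}=u_j-u_i$, $a_{ij}=a(\theta_{ij})$, and so on.

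There are four rules.

First, a singleton can be removed together with its line, and $\Psi(\emptyset)=0$. This follows from (\ref{right}), because a cap passes freely through other legs: $R_2(\theta-\pi)R_1(\theta)e_2=e_1e_2$.

Second, two applications of (\ref{cyc}) show that terminal $1$ can be moved to the last place if $u_1$ is replaced by $u_1+2\pi$. We call this rotation.

Third, by (\ref{ex}), terminals $1$ and $2$ are exchanged by $R_2(\theta-\pi)R_1(\theta)R_3(\theta)R_2(\theta+\pi)$, with $\theta=\theta_{12}$. This operator is a form of the Potts kink scattering matrix \cite{CZ}. If the two terminals lie in one block of $P$, the last factor fixes $P$. Then (\ref{Rminus}) gives, with $r=r_{12}$ and $t=t_{12}$,
\begin{equation}
\Psi_{u_2,u_1,\dots}(P)=\Psi_u\bigl(-r^2P+r(I_1+I_2)P+tI_1I_2P-rtJ_1I_1I_2P\bigr). \label{S}
\end{equation}

Fourth, in (\ref{left}) the extra line caps the first and last legs. Call this line $u_N$, and move its first leg through the other terminals by (\ref{ex}). This gives
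\begin{equation}
\Psi_{u_1,\dots,u_N}\bigl(K_{N-1}\cdots K_1\{1N\}\bigr)=-\Psi_{u_1,\dots,u_{N-1}}\bigl(\{1\dots N-1\}\bigr), \label{K}
\end{equation}
where $K_i=(1-r_iJ_i)(z_i+I_i)$, $r_i=r_{iN}$, $t_i=t_{iN}$ and $z_i=r_i/t_i$.

\subsection{Two and three lines}

Let $A_{ij}$ and $A_{ijk}$ be the amplitudes of a single block on two and three lines. By (\ref{ex}), $A_{12}=\Phi_{u_1,u_2}(R_1(-\theta_{12}))$. For $N=3$, equation (\ref{K}) reads
\[
z_1z_2(1-t_1r_2)A_{123}=(1-r_1t_2)\Bigl(\frac{z_1}{t_2}A_{13}-z_2A_{23}\Bigr)+(1-r_1z_2)A_{12}.
\]
Here $1-r_1t_2=gc_{12}/(c_{13}c_{23})$ and $1-t_1r_2=ga_{12}/(c_{13}c_{23})$. Using (\ref{norm}), we find
\begin{equation}
A_{ij}=b_{ij}c_{ij},\qquad A_{ijk}=c_{ij}c_{jk}b_{ik}/g\qquad(i<j<k). \label{A}
\end{equation}
These amplitudes are rational.

\subsection{Four lines}

There are three new amplitudes,
\[
X=\Psi_u(\{1234\}),\qquad Y=\Psi_u(\{12|34\}),\qquad Z=\Psi_u(\{14|23\}).
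\]
Rotation fixes $X$ and interchanges $Y$ and $Z$. With a prime denoting the interchange of $u_1$ and $u_2$, equation (\ref{S}) gives
\begin{equation}
X'=-r^2X-rtY+r(A_{134}+A_{234})+tA_{34},\qquad Y'=-rY+(1+r)A_{34}. \label{XY}
\end{equation}
Define
\begin{gather*}
U=a_{12}a_{34}X+c_{23}b_{14}Y,\qquad V=a_{23}a_{14}X-c_{12}c_{34}Z,\\
\Omega=c_{12}c_{23}c_{34}b_{14},\qquad F=\prod_{i<j}A_{ij}.
\end{gather*}
Rotation fixes $\Omega$ and $F$, and sends $U$ to $-V$. Also $F'=-rF$.

For $N=4$, put $\lambda=1-r_1t_2=gc_{12}/(c_{14}c_{24})$ and $\mu=1-r_2t_3=gc_{23}/(c_{24}c_{34})$. Expanding the three operators in (\ref{K}) gives
\begin{align}
0={}&z_1z_2z_3\bigl[(r_1+r_3\lambda-t_1r_2r_3)X+t_1\mu Y-\lambda Z\bigr]\nonumber\\
&+\frac{\lambda\mu}{t_2}\Bigl(\frac{z_1}{t_3}A_{14}-z_1z_3A_{134}-z_3A_{34}\Bigr)-\frac{r_1z_2\mu}{t_3}(A_{12}+z_1A_{124})\nonumber\\
&-z_2z_3\lambda(A_{23}-r_3A_{234})+(1+r_1r_2z_2z_3)A_{123}. \label{four}
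\end{align}
The square bracket equals $g(U+V)/(c_{14}c_{24}c_{34})$. By (\ref{A}), the other terms are $c_{12}c_{23}/(c_{14}c_{24}b_{24}b_{34})$ times
\begin{align*}
&g^2a_{14}c_{14}-gc_{13}a_{14}a_{34}-g^2a_{34}b_{34}-gb_{12}a_{14}a_{24}-a_{14}^2a_{24}c_{24}-gb_{23}a_{24}a_{34}\\
&\quad+a_{24}b_{24}a_{34}^2+b_{13}(a_{14}a_{24}^2a_{34}+c_{14}c_{24}b_{24}b_{34})/g\;=\;-a_{13}a_{14}a_{24}^2a_{34}/g .
\end{align*}
As functions of $u_2$, both sides of this identity are quadratic forms in $\sin(u_2/3)$ and $\cos(u_2/3)$. It is verified by comparing them at $\theta_{24}=0$ and $\pm\pi$. We conclude that
\begin{equation}
U+V=\Omega\,a_{13}a_{24}/g^2. \label{UV}
\end{equation}

Next, (\ref{XY}) and the identity $c_{23}b_{14}-c_{13}b_{24}=b_{12}a_{34}$ give
\begin{equation}
U'=-rU+a_{12}a_{34}(A_{134}+A_{234})+A_{34}(c_{23}b_{14}+rc_{13}b_{24}). \label{U}
\end{equation}
The system is therefore triangular in the variables
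\[
m=U/F,\qquad y=X/(F\Omega).
\]
Under exchange or rotation, $m$ changes by a rational function, and $y$ by a rational multiple of $m$ plus a rational function. The same is then true for all permutations of the $u_j$ and all shifts of them by $2\pi$, since exchange and rotation generate these.

Let $\tau(u)=(u_1,u_3,u_4,u_2+2\pi)$ be an exchange followed by a rotation. From (\ref{XY}), (\ref{UV}) and (\ref{U}),
\begin{equation}
m\circ\tau=m+\rho,\qquad y\circ\tau=y+\nu m+\text{rational}, \label{tau}
\end{equation}
where
\begin{align*}
\rho&=\frac{-1}{b_{12}A_{13}A_{14}A_{23}A_{24}}\left[\frac{a_{34}(c_{23}b_{24}+c_{13}b_{14})}{g\,b_{34}}+\frac{c_{23}b_{14}}{a_{12}}+\frac{c_{13}b_{24}}{c_{12}}-\frac{c_{13}b_{24}a_{23}a_{14}}{g^2b_{34}}\right],\\
\nu&=\frac{b_{12}}{a_{12}c_{12}c_{13}c_{23}c_{34}b_{14}b_{24}} .
\end{align*}

\subsection{Monodromy}

Up to a common translation, $\tau^9$ is the shift $u_1\to u_1-6\pi$, which fixes every rational function. It adds $S_\rho=\sum_{k=0}^8\rho\circ\tau^k$ to $m$. It adds $S_\nu m$ and a rational function to $y$, where $S_\nu=\sum_{k=0}^8\nu\circ\tau^k$. We show that both sums are constant multiples of $q_1$, where
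\[
q_i=\prod_{j\ne i}\frac1{\sin(u_j-u_i)} .
\]

The shift of $u_1$ commutes with permutations of $u_2,u_3,u_4$ and with their shifts by $2\pi$. These operations change $m$ only by rational terms. Hence $S_\rho$ is symmetric in $u_2,u_3,u_4$ and has period $2\pi$ in each. By inspection, for $j=2,3,4$, both $\rho$ and $\nu$ change sign under $u_j\to u_j+3\pi$ and are $O(e^{-|\mathrm{Im}\,u_j|})$ at infinity. Their poles are simple and lie on the hyperplanes $\theta_{ij}\in\pi\mathbb Z$.

It follows that $S_\rho$ changes sign under $u_j\to u_j+\pi$. A symmetric function cannot have a simple pole at $u_i=u_j$, so $S_\rho$ has no poles at $\theta_{ij}\in\pi\mathbb Z$ for $i,j\ge2$. Thus $S_\rho/q_1$ is bounded and entire in each of $u_2,u_3,u_4$. It depends only on differences, so it is constant. We find below that the constant is not zero. Then $m$ is not rational, the coefficient of $m$ in the change of $y$ is unique, and the same argument applies to $S_\nu$.

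To find the constants, let $\mathrm{Im}\,u_3\to-\infty$ and $\mathrm{Im}\,u_4\to+\infty$. Put $\zeta=e^{i\pi/3}$. As $\mathrm{Im}\,\theta\to\mp\infty$ we have $c/b\to\zeta^{\pm1}$ and $a/b\to\zeta^{\pm2}$. Write $d_j=1/\sin[(\theta_{12}+2\pi j)/3]$. After multiplication by $-\frac1{16}\sin\theta_{13}\sin\theta_{14}$, the first three terms of the sums have the following limits:
\[
\begin{array}{c|c|c}
k&\rho\circ\tau^k&\nu\circ\tau^k\\ \hline
0&(2d_0+d_1+d_2)/g-\zeta d_0/(2ig^2)&-(d_1+d_2)/(2i\zeta)\\
1&\zeta^2d_1/(2ig^2)&\zeta d_1/(2i)\\
2&(\zeta d_0-\zeta^2d_1)/(2ig^2)&\zeta d_0/(2i)
\end{array}
\]
The other six terms come from replacing $\theta_{12}$ by $\theta_{12}+2\pi$ and $\theta_{12}+4\pi$. Summing therefore replaces each $d_j$ by $d_0+d_1+d_2=3/\sin\theta_{12}$. The totals are $12/(g\sin\theta_{12})$ and $6g/\sin\theta_{12}$, so
\[
S_\rho=-192\,q_1/g,\qquad S_\nu=-96g\,q_1 .
\]

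By the permutation property, the shift $u_i\to u_i+6\pi$ adds $192q_i/g$ to $m$, and adds $96gq_im$ and a rational function to $y$. Let $\Delta$ be the difference operator for the simultaneous shift of $u_2$ and $u_4$ by $6\pi$. Then $\Delta^2m=0$ and $\Delta^2y=18432\,(q_2+q_4)^2$. Since
\[
X-Y=F\left[(\Omega+a_{12}c_{12}a_{34}c_{34})\,y-\frac{m}{c_{23}b_{14}}\right],
\]
we arrive at
\begin{equation}
\Delta^2(X-Y)=18432\,F\,(\Omega+a_{12}c_{12}a_{34}c_{34})\,(q_2+q_4)^2. \label{mono}
\end{equation}

\section{Application to unsolved problems}

\subsection{Striped square lattice}

At $p_1=1$ we may contract the $p_1$ bonds. The result is a square lattice whose horizontal bonds are doubled, and are closed with probability $p$. Each of its sites has two halves, joined by a $p_1$ bond. For $p_2=p$ this is the grid with columns $0$ and rows $\theta$, where $r(\theta)=p$. In this subsection $a,b,c$ are evaluated at $\theta$.

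Four tiles surround a site. The upper left and lower right ones are its horizontal bonds, and the other two are its $p_2$ bonds. Closing the $p_1$ bond is an insertion in this patch that leaves the latter two tiles alone. Remove those two tiles by (\ref{ex}), and move the last two legs to the front by (\ref{cyc}). The legs become
\[
(u_1,u_2,u_1+\pi,u_2+\pi,u_3,u_4,u_3+\pi,u_4+\pi),\qquad u=u^*=(-\pi,\theta-\pi,0,\theta).
\]
The four faces around the site now stand in the places of the terminals, so we use dual connections. Faces $1$ and $2$ are separated by one horizontal bond, and faces $3$ and $4$ by the other. Faces $1$ and $4$ lie on the side of the $s_1$ bonds. Exchanging the middle legs in each group of four, we find that a partition $P$ of the faces has amplitude
\begin{equation}
\Psi_{u^*}\bigl((1-p)^{-2}(1-pJ_1)(1-pJ_3)P\bigr). \label{faces}
\end{equation}
These steps use only $R(\pm\theta)$ and $R(\pm(\pi-\theta))$, which are regular. Hence $X$ and $Y$ are analytic near $u^*$.

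Between each $s_1$ bond and its parallel $s_2$ bond lies a small face. It is joined to both neighbouring faces with probability $p$. It is joined to just one with probability $\alpha=s_1(1-s_2)$ or $\beta=s_2(1-s_1)$. Closing the $p_1$ bond joins the two small faces, so the change in the partition is
\begin{align}
&p^2(\{1234\}-\{12|34\})+p\alpha(\{123\}-\{12\}+\{234\}-\{34\})\nonumber\\
&+p\beta(\{124\}-\{12\}+\{134\}-\{34\})\nonumber\\
&+\alpha^2(\{23\}-\emptyset)+\beta^2(\{14\}-\emptyset)+\alpha\beta(\{13\}+\{24\}-2\emptyset). \label{ins}
\end{align}
We measure amplitudes in units of $c^2$, which is the amplitude of closing a $p_2$ bond. In these units, at $u^*$,
\[
A_{12}=A_{34}=1-p,\quad A_{14}=A_{23}=p,\quad A_{13}=A_{24}=1-p+p^2,\quad A_{ijk}=1 .
\]
Put $Q=(X-Y)/c^2$, evaluated at $u^*$, and define
\begin{equation}
H=\frac{p^2Q+p(1-2p)}{(1-p)^2}. \label{Hdef}
\end{equation}
By (\ref{faces}), the first difference in (\ref{ins}) has amplitude $Q$. Each triple minus its pair has amplitude $p(1-Q)/(1-p)$. The differences $\{23\}-\emptyset$ and $\{14\}-\emptyset$ have amplitude $H$, while $\{13\}-\emptyset$ and $\{24\}-\emptyset$ have amplitude $H+1$. Since $\alpha+\beta=1-p-s_1s_2$ and $\alpha\beta=ps_1s_2$, the total is $\sigma=p+(s_1s_2)^2H$.

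Now let $\theta$ run over the real line. Apart from isolated values, the only possible polar hyperplanes through $u^*$ are $\theta_{13}=\pi$ and $\theta_{24}=\pi$. Neither is polar for $X$ or $Y$, because a pole would extend along the whole hyperplane and there is none for $0<\theta<\pi$. So $H$ continues meromorphically, and (\ref{mono}) holds at $u^*$ by continuity. There
\[
F=g^4a^2b^2c^4,\qquad \Omega=c^4,\qquad q_2+q_4\to2\cos\theta/\sin^3\theta .
\]
Using $\sin\theta=4abc$ and $g^2=c^2(1-p+p^2)$, we obtain
\begin{equation}
H(\theta+12\pi)-2H(\theta+6\pi)+H(\theta)=\frac{216(1+p^2)(1-p+p^2)}{(1-p)^4}\cot^2\theta . \label{second}
\end{equation}
This is equivalent to (\ref{H}). For generic $\theta$, the values $H(\theta+6\pi k)$ form a non-constant quadratic sequence in $k$, while $p$ does not change. A polynomial relation between $p$ and $H$ would persist under continuation and would allow only finitely many values. Hence $H$ is not algebraic.

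It remains to show that $\sigma$ is the slope of the critical surface. Consider the event that a large rectangle is crossed by an open path. Let $P_1(x)$ and $P_2(x)$ be the probabilities that the $p_1$ bond of the site $x$, and the $p_2$ bond above it, are pivotal. We claim that for every $\delta>0$ there is an $n$ such that
\begin{equation}
|P_1(x)-\sigma P_2(x)|\le\delta P_2(x) \label{piv}
\end{equation}
whenever $x$ is more than $10n$ from the boundary and all the probabilities $p_1,p_2$ are close enough to $1,p$. They may vary from site to site.

By (\ref{limit}), we can choose $n$ so that the ratio of the two pivotal probabilities at $p_1=1$, $p_2=p$ is within $\delta/3$ of $\sigma$ for every exterior of the box $\Lambda_n$ about $x$. Call the box \emph{clean} if the $p_1$ bonds are open at all its sites other than $x$, boundary sites included. Condition on this event and on everything outside the box. Then either neither bond can be pivotal, or the outside is one of finitely many exteriors. By continuity, the ratio stays within $\delta/2$ of $\sigma$.

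Suppose instead that one of the two bonds is pivotal and the box is not clean. Take a square $S$ of sites containing the box with a margin. Two open paths reach $S$ from opposite sides of the rectangle, and they are not connected outside $S$. Keep them up to their first vertices in $S$, and continue them inside $S$ to the two ends of the $p_2$ bond above $x$. The continuations can be chosen to share no site, unless the paths arrive at the two halves of one site, which they can leave by different bonds. Open all $p_1$ bonds in $S$ except at such a site, and close all remaining bonds that meet $S$.

The $p_2$ bond is now pivotal. The modification is local and has opened at least one $p_1$ bond. So the unclean configurations contribute at most $C_n\max(1-p_1)P_2(x)$ to either probability. This proves (\ref{piv}).

For small $\epsilon$, start from the subcritical square lattice with $p_1=1$ and $p_2=p-\delta\epsilon$, where crossing probabilities decay exponentially \cite{Kesten82}. At all sites away from the boundary, move linearly to $p_1=1-\epsilon$ and $p_2=p+(\sigma-2\delta)\epsilon$. By Russo's formula and (\ref{piv}), the crossing probability does not increase. A crossing of the interior can be extended through the boundary layers at a cost independent of the size of the rectangle. At the final parameters, therefore, the probability of crossing an $L\times3L$ rectangle the short way tends to zero as $L\to\infty$, in both orientations.

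Reversing the signs gives the same conclusion for dual crossings at $p_2=p+(\sigma+2\delta)\epsilon$. By the usual block argument \cite{Kesten82}, there is no infinite cluster in the first case and there is one in the second. This proves (\ref{slope}) and completes result (i).

\subsection{General lattices}

Suppose the base, wrapped on a torus, contains two vertex-disjoint non-contractible cycles. They cut the torus into two annuli. Since the lattice is connected, each annulus contains a path from one cycle to the other. Keep one bond from each cycle and from each path, with probabilities $s_1,s_2,p_1,p_2$. Contract the other bonds of these cycles and paths, and delete all the rest. What remains is the striped square lattice.

Assume that a non-zero polynomial $f$ vanishes on the critical surface. Give each contracted bond $e$ the probability $1-zh_e$ and each deleted bond the probability $zh_e$. Choose the positive numbers $h_e$ so that $f$ does not become identically zero. Let $f_0(p_1,p_2,s_1,s_2)\ne0$ be the coefficient of the lowest power of $z$. (If there are no such bonds, take $f_0=f$.)

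Fix $s_1,s_2,\delta$ and a small $\epsilon$, and put $p_1=1-\epsilon$. The block arguments above depend only on probabilities in one finite region, so their conclusions persist for small $z>0$. The critical surface therefore meets the segment $|p_2-p-\sigma\epsilon|\le2\delta\epsilon$. Letting $z\to0$, we see that $f_0$ has a zero on this segment. Now expand
\[
f_0(1-\epsilon,\,p+\epsilon\omega,\,s_1,s_2)=\epsilon^kf_1(\omega,s_1,s_2)+O(\epsilon^{k+1}),\qquad f_1\ne0 .
\]
Letting $\epsilon\to0$ and then $\delta\to0$ gives $f_1(\sigma,s_1,s_2)=0$ for all $s_1,s_2$. Fix a generic $s_2$, so that $s_1$ is a linear function of $p$. We obtain a non-trivial polynomial relation between $p$ and $H$, which is impossible. This proves result (ii).

\subsection{Archimedean lattices}

It is now enough to exhibit two cycles in each smallest cell.
\begin{enumerate}
\item For $(3^3,4^2)$, take the two straight lines that bound a row of squares.
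\item For $(3^2,4,3,4)$, delete the bonds shared by two triangles. This leaves the square lattice with a $2\times2$ base, and we take its two rows.
\item For $(3,4,6,4)$, take the upper and lower boundaries of a row of alternating hexagons and squares. Each uses three of the six vertices of the cell.
\item For $(4,6,12)$, do the same with a row of dodecagons and squares.
\item The $(3^4,6)$ lattice contains $(3,4,6,4)$ as a subgraph with the same periods.
\end{enumerate}

\subsection{Extensions}

Any periodic planar lattice has a simple non-contractible cycle in its smallest cell. The cycle winds along a primitive period $v_1$, which we complete to a basis $v_1,v_2$ of the periods. The base with periods $v_1$ and $2v_2$ contains two disjoint copies of the cycle, so its critical surface is not algebraic. This applies, for example, to the 12-bond kagome base. Result (ii) also covers the striped triangular lattice and the extended checkerboard of \cite{SZ}, which reduce to the striped square lattice.

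\section{Discussion}

Table \ref{tab} lists the consequences for the Archimedean lattices. In every case marked non-algebraic, enlarging the base and then repeating the original probabilities can never produce an exact critical polynomial. Nor can the surface be a finite union of algebraic pieces, since the product of their equations would vanish on it.

\begin{table}[h]
\begin{tabular}{lcll}
lattice & bonds per cell & smallest cell & suitably doubled cell\\ \hline
square, honeycomb, triangular & 2, 3, 3 & algebraic \cite{SE} & non-algebraic\\
$(3^3,4^2)$ & 5 & non-algebraic & non-algebraic\\
$(3^2,4,3,4)$ & 10 & non-algebraic & non-algebraic\\
$(3,4,6,4)$ & 12 & non-algebraic & non-algebraic\\
$(3^4,6)$ & 15 & non-algebraic & non-algebraic\\
$(4,6,12)$ & 18 & non-algebraic & non-algebraic\\
kagome, $(4,8^2)$, $(3,12^2)$ & 6, 6, 9 & not decided here & non-algebraic
\end{tabular}
\caption{Critical surfaces of the Archimedean lattices.}\label{tab}
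\end{table}

Equation (\ref{slope}) also shows what the polynomials get right. The four-bond formula $p_1p_2=p$ corresponds to $H=0$. Differentiating the eight-bond refinement of \cite{SZ} at $p_1=1$ gives $\sigma=p+p(s_1s_2)^2$, which has exactly the required form, with $H=p$. Both are rational approximations to a transcendental function.

Three questions are not settled here. We have not determined the periodic functions $H_0$ and $H_1$, which would seem to need bounds on the amplitudes far from real rapidities. The smallest cells of the kagome, $(4,8^2)$ and $(3,12^2)$ lattices do not satisfy the hypothesis of result (ii). Finally, our results concern whole surfaces, and do not decide whether any particular homogeneous threshold is an algebraic number.

\end{document}
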